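# A short proof that mixed tabulation is locally uniform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahlgaard, Knudsen, Rotenberg and Thorup proved that mixed tabulation hashing is, with high probability, fully random on the keys selected by prescribing some of their hash bits. We give a short, self-contained proof of the most general form of their theorem, with the same load and error exponent. It uses one stopping rule, two cases and the Cauchy–Schwarz inequality. The proof also bounds the expected number of keys that obstruct full randomness. From this bound we derive two-sided concentration in a few lines, and then their theorem on MinHash with $k$-partitioning.

## 1. Introduction

### 1.1 The theorem

Let $\Sigma$ be the set of all bit strings of some fixed length, and let $s=|\Sigma|$. We identify a *key* $x\in\Sigma^c$ with the vector in $\mathbb F_2^{[c]\times\Sigma}$ that has ones exactly at the coordinates $(i,x_i)$. Sums, spans and linear independence of keys always refer to these vectors.

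A *simple tabulation* function maps $x$ to the XOR of the entries $T[i,x_i]$ of a uniformly random table of bit strings. In other words, it is a uniformly random linear map. Hence (cf. [7]):

> **(U)** Its values on linearly independent vectors are independent and uniform.

*Mixed tabulation* [4] uses independent simple tabulation functions $h_1,\dots,h_d:\Sigma^c\to\Sigma$ and $g:\Sigma^{c+d}\to\{0,1\}^r$. The *derived key* and the hash value of $x$ are
$$\tilde x=(x,h_1(x),\dots,h_d(x)),\qquad h(x)=g(\tilde x).$$

An *$i$-partner* of a key $x$ is a key $y\ne x$ with $h_i(y)=h_i(x)$. A *stopping set* is a nonempty set $Z$ of keys in which every key has an $i$-partner in $Z$ for every $i\le d$. A set is *peelable* if it contains no stopping set. In each nonempty subset of a peelable set, some $h_i$ takes some value exactly once. So the derived keys of a peelable set are linearly independent.

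Throughout, $c$, $d$ and $\lambda\in(0,1)$ are constants, and $m=\lfloor d/2\rfloor$.

**Theorem 1.** *There is a constant $C=C(c,d,\lambda)$ with the following property. Let $X\subseteq\Sigma^c$, fix a set $A_x\subseteq\{0,1\}^r$ for each $x\in X$, and let*
$$Y=\{x\in X: h(x)\in A_x\}.$$
*Suppose that $\mu=\mathbf E|Y|\le\lambda s$. Then there is a set $D\subseteq Y$, determined by $Y$ and $h_1,\dots,h_d$, such that $Y\setminus D$ is peelable and*
$$\mathbf E|D|\le \mu\,(C/s)^m .$$
*In particular, $Y$ is peelable with probability $1-O(s^{1-\lfloor d/2\rfloor})$.*

The last sentence gives Theorem 10 of [4], the general form of that paper's main result. The main result itself, Theorem 4 of [4], is the following consequence, now called *local uniformity*.

**Corollary 2.** *Let $Y$ be the set of keys in $X$ whose hash values have prescribed bits in $b$ given positions, where $|X|2^{-b}\le\lambda s$. Condition on $h_1,\dots,h_d$ and on those $b$ bit columns of the table of $g$. Then the remaining hash bits are independent and uniform on $Y\setminus D$. With probability $1-O(s^{1-\lfloor d/2\rfloor})$, this set is all of $Y$.*

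*Proof.* The conditioning determines $Y$ and $D$. The other columns of $g$ form an independent simple tabulation function. Apply (U) to the derived keys of $Y\setminus D$, and note that $\Pr[D\neq\emptyset]\le\mathbf E|D|$. ∎

Our definition of peelability involves only $h_1,\dots,h_d$. So the case $Y=X$ also gives Theorems 1, 5 and 7 of [4], on mixed, double and simple tabulation for a fixed set.

### 1.2 Previous work

The only proof of this theorem that I know is the original one [4, §§3–5]. It first counts $2t$-tuples of keys with sum zero, for every $t$. It then follows paths in hash graphs until one of four types of obstruction occurs, and splits one type into three subcases. The extension to unequal selection probabilities uses a dyadic decomposition and is only sketched.

Bercea, Beretta, Klausen, Houen and Thorup [2] proved local uniformity, with a better error bound, for a different hash function called tornado tabulation. There each derived character depends on the preceding ones, so their theorem does not cover mixed tabulation.

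Applications also need $|Y|$ to be concentrated. In [4] this is shown by a level-by-level halving argument together with a concentration theorem of Pătraşcu and Thorup [6]. Houen and Thorup [5] later proved general moment bounds for mixed tabulation using the theory of chaoses. Aamand et al. [1] proved explicit lower-tail bounds for tornado tabulation.

### 1.3 What is new

Section 2 is a complete proof of Theorem 1 and relies on no outside result. From [4] it keeps the plan of pairing the derived characters, walking from a root key, and removing a favourable root first. The simplifications are as follows.

1. **One stopping rule and two cases.** A walk stops at the first key spanned by the keys already seen. We then ask only whether its last collision equation follows from the earlier ones. This replaces the obstruction types, their attributes and subcases, and the cut-off on path length.
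2. **Only quadruples are counted.** However long a linear relation is, we fix all but four of its keys.
3. **Unequal probabilities need no separate argument.** One basis exchange replaces the dyadic decomposition.

Sections 3 and 4 are not needed for Theorem 1. They show that the principal application in [4], its Theorem 2 on MinHash, also has a short proof. The new step there is that the bound on $\mathbf E|D|$ gives both tails of $|Y|$ by averaging over hash values. We do not improve the exponent $1-\lfloor d/2\rfloor$, and we make no attempt to optimize $C$.

## 2. Proof of Theorem 1

Let $p(x)=|A_x|/2^r$ for $x\in X$, and $p(x)=0$ otherwise. We discard from $X$ the keys with $p(x)=0$, and assume that $X$ is nonempty.

Fix $h_1,\dots,h_d$ and the table entries of $g$ for the $d$ derived positions. Then $h$ is a simple tabulation function of $x$ plus a fixed function of $x$. By (U), every linearly independent set $S$ of keys satisfies
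$$\Pr[S\subseteq Y\mid h_1,\dots,h_d]=\prod_{x\in S}p(x).\tag{1}$$
In particular, $\mu=\sum_x p(x)$.

### 2.1 Two counting facts

The span of $k$ keys involves at most $k$ characters in each position. A key has a single one in each position, and a sum of four keys has at most four. Therefore:

> **(S)** The span of $k$ keys contains at most $k^c$ keys, and at most $(k+1)^{4c}$ vectors that are sums of four keys.

The second fact is a weighted form of a familiar fourth-moment bound (cf. [3, 6]).

**Lemma 3.** *For every vector $v$, summing over quadruples of keys,*
$$\sum_{q_1+q_2+q_3+q_4=v}\sqrt{p(q_1)p(q_2)p(q_3)p(q_4)}\;\le\;3^c\mu^2 .$$

*Proof.* Put $\rho(u)=\sum_{q_1+q_2=u}\sqrt{p(q_1)p(q_2)}$. The sum equals $\sum_u\rho(u)\rho(u+v)$, which is at most $\sum_u\rho(u)^2$ by Cauchy–Schwarz. So we may assume $v=0$.

In each position the four characters now form two equal pairs, in one of three ways. Fix one of the $3^c$ patterns and group the positions into three blocks accordingly:
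$$q_1=(\alpha,\beta,\gamma),\quad q_2=(\alpha,\beta',\gamma'),\quad q_3=(\alpha',\beta,\gamma'),\quad q_4=(\alpha',\beta',\gamma).$$
Let $\mu_\alpha=\sum_{\beta,\gamma}p(\alpha,\beta,\gamma)$. Summed over $\beta,\beta',\gamma,\gamma'$, the product $p(q_1)p(q_2)$ gives $\mu_\alpha^2$, and $p(q_3)p(q_4)$ gives $\mu_{\alpha'}^2$. By Cauchy–Schwarz, the pattern contributes at most $\sum_{\alpha,\alpha'}\mu_\alpha\mu_{\alpha'}=\mu^2$. ∎

### 2.2 Walks

For $\ell\ge0$, an *$\ell$-walk from $x$* is a sequence $P=(y_0,\dots,y_{\ell+1})$ of keys of $X$ with $y_0=x$ and $y_{\ell+1}\ne y_\ell$. Its *inner keys* are $y_1,\dots,y_\ell$, its *end* is $y_{\ell+1}$, and its *steps* are the vectors $e_t=y_{t-1}+y_t$ for $1\le t\le \ell+1$. The walk is *degenerate* if
$$e_{\ell+1}\in\operatorname{span}(e_{\ell-1},e_{\ell-3},\dots).\tag{2}$$
Since $e_{\ell+1}\neq0$, this forces $\ell\ge2$. For example, the two-character keys $00,01,11,10$ form a degenerate walk, with $e_3=e_1$.

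Define the *weight* of a walk by
$$w(P)=\begin{cases}s^{-\ell-1}\,p(y_1)\cdots p(y_\ell)&\text{if $P$ is not degenerate,}\\[2pt] s^{-\ell}\,p(y_1)\cdots p(y_{\ell-1})\,\min\{p(y_\ell),p(y_{\ell+1})\}&\text{if $P$ is degenerate.}\end{cases}$$
Let $B_\ell(x)$ be the total weight of the degenerate $\ell$-walks from $x$, and put
$$W(x)=\sum_{\ell\ge0}(\ell+1)^{cm}\left(\frac{\lambda^\ell}{s}+B_\ell(x)\right).$$

Each pair of derived characters will supply one walk, and each walk will gain a factor of order $1/s$. A nondegenerate walk gains it from its last collision. A degenerate walk gains it from Lemma 3.

**Lemma 4.** *A key $x\in X$ lies in a stopping set contained in $Y$ with probability at most $p(x)W(x)^m$.*

*Proof.* Suppose $x$ lies in a stopping set $Z\subseteq Y$. For $j=1,\dots,m$ in turn, build a walk $P_j$ inside $Z$ as follows. Start at $x$ and move alternately to a $(2j-1)$-partner and a $2j$-partner. Stop on first moving to a key in the span of the keys visited before, in this or an earlier walk. Every other move increases the dimension of the span, so the walk does stop.

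The resulting tuple $(P_1,\dots,P_m)$ has the following property: the list consisting of $x$ and all inner keys is linearly independent, and its span contains all the ends. Call any $m$-tuple of walks from $x$ with this property a *witness*. A witness *occurs* if

- (a) for each $j$, the function $h_{2j-1}$ vanishes on the odd-numbered steps of $P_j$ and $h_{2j}$ vanishes on the even-numbered steps, and
- (b) all its keys lie in $Y$.

The witness we built occurs, so it suffices to take a union bound over witnesses.

*Probability of (a).* In an $\ell$-walk of a fixed witness, the steps $e_1,\dots,e_\ell$ are linearly independent. By (U), their equations hold with probability $s^{-\ell}$. If the walk is not degenerate, then $e_{\ell+1}$ is outside the span of the earlier steps given to the same function, so its equation costs a further factor $1/s$. Different walks use independent functions.

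*Probability of (b) given (a).* We apply (1) to $x$ and the inner keys, with one change. In a degenerate walk, (2) says that $y_{\ell+1}$ is $y_\ell$ plus some of $y_0,\dots,y_{\ell-1}$. So we may exchange $y_\ell$ for $y_{\ell+1}$ without losing linear independence. In each degenerate walk we use whichever of the two has the smaller value of $p$.

Together, these show that a witness occurs with probability at most $p(x)\prod_j w(P_j)$.

*The sum over witnesses.* Fix the lengths $\ell_1,\dots,\ell_m$, and fix which walks are degenerate. Summing over a degenerate $P_j$ gives a factor at most $B_{\ell_j}(x)$. Summing over the inner keys of a nondegenerate $P_j$ gives a factor at most $\mu^{\ell_j}s^{-\ell_j-1}\le\lambda^{\ell_j}/s$.

It remains to choose the ends of the nondegenerate walks, which do not affect the weights. There are at most $m$ of them, and they lie in the span of $1+\sum_j\ell_j\le\prod_j(\ell_j+1)$ keys already chosen. By (S), there are at most $\prod_j(\ell_j+1)^{cm}$ choices in all. Summing over the length and the two cases for each walk gives $W(x)^m$. ∎

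**Lemma 5.** *Some $x\in X$ has $W(x)\le C/s$, where*
$$C=\sum_{\ell\ge0}(\ell+1)^{cm}\left(\lambda^\ell+3^c\ell^{4c+1}\lambda^{\ell-1}\right)<\infty .$$

*Proof.* Let $\ell\ge2$. We bound $\sum_xp(x)B_\ell(x)$, which is the sum of $p(y_0)w(P)$ over all degenerate $\ell$-walks $P$.

In such a walk, $e_{\ell+1}$ is the sum of a nonempty subset of the steps $e_{\ell-1},e_{\ell-3},\dots$. Let $e_t$ be one step in that subset. These steps involve disjoint pairs of indices below $\ell$. Hence
$$v=y_{t-1}+y_t+y_\ell+y_{\ell+1}$$
lies in the span of the other $\ell-2$ keys of the walk. We now sum in four stages.

- There are at most $\ell$ choices of $t$.
- The other $\ell-2$ keys contribute $\mu^{\ell-2}$.
- Given those keys, there are at most $\ell^{4c}$ choices of $v$, by (S).
- Given $v$, the four displayed keys contribute at most $3^c\mu^2$ by Lemma 3, because $p\le 1$ implies
$$p(y_{t-1})p(y_t)\min\{p(y_\ell),p(y_{\ell+1})\}\le\sqrt{p(y_{t-1})p(y_t)p(y_\ell)p(y_{\ell+1})}.$$

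Therefore
$$\sum_x\frac{p(x)}{\mu}B_\ell(x)\le 3^c\ell^{4c+1}\mu^{\ell-1}s^{-\ell}\le 3^c\ell^{4c+1}\lambda^{\ell-1}/s .$$
So the average of $W(x)$ under the distribution $p(x)/\mu$ is at most $C/s$. ∎

### 2.3 Conclusion

Order $X$ as follows. Put first a key given by Lemma 5, remove it from $X$, and repeat. Removing keys only decreases $\mu$, so both lemmas apply at every stage. The order depends only on $X$ and $p$.

Let $D$ be the set of keys that are the first key of some stopping set contained in $Y$. Then $D$ meets every such stopping set, so $Y\setminus D$ is peelable. Lemma 4, applied to the set consisting of $x$ and the keys after it, gives $\Pr[x\in D]\le p(x)(C/s)^m$. Summing over $x$ proves Theorem 1. ∎

## 3. Concentration

Fix $X$ and $b$ bit positions, and let $\bar h(x)\in\{0,1\}^b$ consist of those bits of $h(x)$. Put $N_v=|\{x\in X:\bar h(x)=v\}|$.

The idea is a symmetrization. Local uniformity says that $N_v$ is close to each other count $N_u$, and the average of all the counts is exactly the mean. The expansion over linearly independent subsets below follows the upper-tail argument of [2].

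**Theorem 6.** *If $\mu=|X|2^{-b}\le\lambda s/2$ and $0<\tau\le2\mu$, then for every $v$,*
$$\Pr\big[|N_v-\mu|\ge\tau+1\big]\le2e^{-\tau^2/(5\mu)}+2\mu(C/s)^m .$$

*Proof.* For $u\ne v$, let $Y_u=\{x\in X:\bar h(x)\in\{u,v\}\}$. This set has expected size $2\mu$. Let $D_u$ be given by Theorem 1, so that $\mathbf E|D_u|\le2\mu(C/s)^m$.

Give a key of $Y_u$ the sign $+1$ if $\bar h(x)=v$, and $-1$ otherwise. Let $\sigma_u$ be the sum of the signs over $Y_u\setminus D_u$. Then
$$|N_v-N_u-\sigma_u|\le|D_u|.\tag{3}$$

Applying an invertible linear map to the output of $\bar h$ leaves the table entries independent and uniform. Choose such a map after which $u$ and $v$ differ in a single bit. Then $Y_u$ is selected by $b-1$ bits, and the remaining bit is the sign. By Corollary 2, the signs on $Y_u\setminus D_u$ are conditionally independent and uniform. Thus
$$\mathbf Ee^{\theta\sigma_u}=\mathbf E\big[(\cosh\theta)^{|Y_u\setminus D_u|}\big]=\sum_{S\subseteq X}(\cosh\theta-1)^{|S|}\Pr[S\subseteq Y_u\setminus D_u].$$

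The event $S\subseteq Y_u\setminus D_u$ requires the derived keys of $S$ to be linearly independent. Given $h_1,\dots,h_d$ with this property, (U) shows that $S\subseteq Y_u$ has probability $(2^{1-b})^{|S|}$. Hence, for $|\theta|\le1$,
$$\mathbf Ee^{\theta\sigma_u}\le\big(1+2^{1-b}(\cosh\theta-1)\big)^{|X|}\le e^{2\mu(\cosh\theta-1)}\le e^{5\mu\theta^2/4}.\tag{4}$$

Set $\sigma_v=0$ and $D_v=\emptyset$. Let $\bar\sigma$ and $\bar D$ be the averages of $\sigma_u$ and $|D_u|$ over all $u\in\{0,1\}^b$. The average of $N_u$ is exactly $\mu$, so (3) gives
$$|N_v-\mu|\le|\bar\sigma|+\bar D.$$
By convexity, the bound (4) also holds for $\bar\sigma$. Markov's inequality with $\theta=\pm2\tau/(5\mu)$ gives $\Pr[|\bar\sigma|\ge\tau]\le2e^{-\tau^2/(5\mu)}$. It also gives $\Pr[\bar D\ge1]\le2\mu(C/s)^m$. ∎

For $\mu=\Theta(s)$, the deviation is $O(\sqrt{s\log s})$ with probability $1-O(s^{1-m})$. This implies Lemma 1 of [4], which has an extra factor $\log\log s$ in the deviation and logarithmic factors in the error probability. Deviations of this order also follow from [5]; what is new is the short derivation.

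## 4. MinHash with $k$-partitioning

Consider $n_R$ red and $n_B$ blue keys, and let $n=n_R+n_B$. The first $\log_2k$ bits of a hash value choose one of $k$ bins, and the remaining bits form the *local value*. As in [4], local values are assumed to be long enough; $\log_2n$ bits suffice. A nonempty bin takes the colour of its key with the least local value, with ties going to red, say.

Let $F$ be the fraction of nonempty bins that are red under mixed tabulation. Let $F^+$ be the same quantity under fully random hashing with $\lfloor(1+\varepsilon)n_R\rfloor$ red and $\lceil(1-\varepsilon)n_B\rceil$ blue keys. Define $F^-$ likewise, with $\lceil(1-\varepsilon)n_R\rceil$ red and $\lfloor(1+\varepsilon)n_B\rfloor$ blue keys.

The following implies Theorem 2 of [4].

**Theorem 7.** *Suppose $n>s/2$ and $k\le s/(4d\ln s)$. For some $\varepsilon=O(\sqrt{(\log s)/s})$ and all $t$,*
$$\Pr[F\ge t]\le\Pr[F^+\ge t]+O(s^{1-m}),\qquad \Pr[F\le t]\le\Pr[F^-\le t]+O(s^{1-m}).$$

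*Proof.* We may assume that $m\ge2$ and that $s$ is large. Write "w.h.p." for probability $1-O(s^{1-m})$. Take $\lambda=2/3$, $\tau=\sqrt{2ms\ln s}$ and $\varepsilon=36\tau/s$. We couple the mixed and the fully random experiment so that $F\le F^+$ w.h.p. The argument for $F^-$ is the same with the colours exchanged.

A key is *$j$-low* if its first $j$ local bits are zero. Let $\ell$ be least with $n2^{-\ell}\le s/3$, so that $n2^{-\ell}>s/6$. Red is *ordered at level $j$* if the random experiment has at least as many $j$-low red keys as the mixed experiment. Blue is ordered at level $j$ if the random experiment has at most as many $j$-low blue keys.

*Step 1: large counts.* Suppose a colour has $n'$ keys and $s/12\le n'2^{-j}\le s/3$. By Theorem 6 and the Chernoff bound, its numbers of $j$-low keys in the two experiments are w.h.p. within $\tau+1$ of their means. The means differ, in the required direction, by at least $\varepsilon s/12-1\ge2\tau+2$. So under any coupling the colour is ordered at level $j$ w.h.p. In particular, this applies to the majority colour at level $\ell$.

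*Step 2: the minority colour.* Let it have $n'$ keys, and let $j\ge0$ be least with $n'2^{-j}\le s/3$. Then $j\le\ell$. Reveal $h_1,\dots,h_d$ and the first $j$ local bits in both experiments. For mixed tabulation, this means revealing those columns of $g$. The colour is ordered at level $j$ w.h.p.: this is automatic if $j=0$, and follows from Step 1 otherwise.

By Corollary 2, w.h.p. the $j$-low keys of this colour now become $\ell$-low independently with probability $2^{j-\ell}$, just as in the random experiment. A binomial distribution increases stochastically with its number of trials. So we can couple the next $\ell-j$ bits to keep the colour ordered at level $\ell$.

*Step 3: the remaining bits.* Both colours are now ordered at level $\ell$ w.h.p. By Corollary 2 applied to all $n$ keys, w.h.p. the unrevealed bits of all $\ell$-low keys are independent and uniform, as they are in the random experiment.

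Match as many $\ell$-low keys of each colour as possible between the experiments, and give matched keys the same unrevealed bits. The $\ell$-low keys of the random experiment then arise from those of the mixed experiment by adding red keys and deleting blue keys.

By Theorem 6 and the Chernoff bound, each experiment has at least $s/8$ keys that are $\ell$-low, w.h.p. The probability that some bin receives none of them is then at most
$$ke^{-s/(8k)}\le s^{1-d/2}\le s^{1-m}.$$
When every bin receives an $\ell$-low key in both experiments, these keys alone determine the colours of the bins. Adding red keys and deleting blue keys cannot turn a red bin blue, so $F\le F^+$. ∎
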